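# A Loader theorem for π, and decidable fair testing for internal mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sheaf model of Eberhart, Hirschowitz and Seiller captures fair testing equivalence for the π-calculus after a quotient by all tests. We ask whether this quotient can be presented effectively on finite-control processes, where bisimilarity is decidable. It cannot: fair testing equivalence is $\Pi^1_1$-complete on this fragment, and $\Pi^0_3$-complete when tests are finite programs. This holds without matching, and already for two agents that only ever emit fresh names. If the tests too may only emit fresh names, as in Sangiorgi's πI, then the equivalence becomes decidable for any number of agents, and is TOWER-complete. The negative result encodes geometric theories as processes, so that models become tests. The positive one rests on a congruence of finite index for the subset construction.

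## 1. Introduction

### 1.1. Intensional and effective full abstraction

A model is *intensionally* fully abstract when it becomes fully abstract once denotations passing the same tests are identified [1]. Eberhart, Hirschowitz and Seiller [9] built such a model for the π-calculus and fair testing [4, 15, 16], under which a process passes a test when success always remains reachable.

A theorem of this kind does not say whether one can compute in the quotient. For PCF, Jung and Stoughton [13] asked for an effective presentation of the finitary part of the fully abstract model, and Loader [14] proved that there is none. We settle the corresponding question for π.

The natural finitary part consists of the *finite-control* processes. These have boundedly many agents, each with finitely many control states, but may create and exchange unboundedly many names. A positive answer is plausible. Bisimilarity is decidable for them [7], and fair testing is decidable for finite-state systems [16]. Moreover, the calculus of [9] has neither matching nor mismatching, so the usual undecidability proofs for register automata do not apply.

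### 1.2. Tests as models

Fair testing is nevertheless very expressive. Think of a test as a stream of facts about names.

**Example 1.1.** A monitor may wait until it has seen $h(x,y)$, $v(x,z)$ and $v(y,w)$, and then withhold success until it has also seen $h(z,w)$. Suppose that it selects $x,y,z,w$ nondeterministically. Success must remain reachable whatever it selects. So the monitor passes only those streams whose facts satisfy
$$h(x,y)\wedge v(x,z)\wedge v(y,w)\ \vdash\ h(z,w).$$

Waiting for a future event gives existential quantifiers, and loops give infinite disjunctions. We thus obtain axioms of *geometric logic*. The test must be able to mention an old name without disturbing the monitors that do not hold it. It does so by sending the name as a message.

### 1.3. Internal mobility

In πI [19], every message is a fresh name. The only way to mention an old name is then to communicate *on* it, which discards all states that do not hold it. A state holds boundedly many names. So, however many states are compatible with a given history, any continuation inspects them only through a bounded number of nested selections. This leads to a decision procedure, whose cost is one exponential per level of nesting. We show that non-elementary cost is unavoidable.

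### 1.4. Main result

Call a term *internal* if it only emits fresh names. Theorems 2.3 and 2.4 give the following complexities for fair testing equivalence.

| Finite-control processes | Tests | Complexity |
|---|---|---|
| all, or internal with two agents | all, as in [9] | $\Pi^1_1$-complete |
| all, or internal with two agents | finite programs | $\Pi^0_3$-complete |
| internal | internal | TOWER-complete |
| internal with one agent | all, or finite programs | TOWER-complete |

In particular, the quotient in [9] cannot be replaced by isomorphism or bisimilarity of any computable denotations, and fair testing has no complete effective proof system (Corollary 2.5). The same processes are hard or decidable depending only on whether tests may send an old name.

### 1.5. Related work

Rensink and Vogler [16] characterise fair testing by tree failures and decide it for finite-state systems. Our separating sets (Section 3.1) and the fixed point of Section 5.1 adapt their ideas. Boreale and De Nicola [3] study may and must testing for π, and Cacciagrano et al. [5] compare fair testing with explicit fairness assumptions. We know of no earlier decidability or undecidability result for fair testing on finite-control processes without mismatching.

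High undecidability is known for logics on data words that can test disequality [8]. Our reduction has only positive, optional comparisons. It ends with Harel's recurring tilings [11, 12], and its model construction is a form of the chase [2].

Finite-control internal processes are close to nominal automata with name allocation. Language inclusion is elementary for these [21], even with alternation [10], in contrast with our TOWER bound. The types of Section 5.2 are in the tradition of Ehrenfeucht–Fraïssé types for bounded tree-depth [17]. The lower bound uses Stockmeyer's nested counters [22], checked by a game as in [6].

### 1.6. Plan

Section 2 fixes notation and states the results. Section 3 collects some facts about tests. Section 4 proves undecidability. Section 5 proves decidability for internal mobility, and Section 6 the matching lower bound.

## 2. Notation and preliminaries

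We recall the calculus in Section 2.1 and its transitions in Section 2.2. We then define the equivalences and state our results in Section 2.3.

### 2.1. A π-calculus

Processes are the possibly infinite terms, with finitely many free names, generated by
$$P ::= \sum_{i=1}^{n}\pi_i.P_i \ \Big|\ (P\mid P), \qquad \pi ::= \tau \ \Big|\ \heartsuit \ \Big|\ \nu b \ \Big|\ a(b) \ \Big|\ \bar a\langle b\rangle \ \Big|\ \bar a(b).$$
Here $\heartsuit$ signals success, and $0$ is the empty sum. We write $a$ and $\bar a$ for $a(b)$ and $\bar a(b)$ when $b$ is unused.

This is the calculus of [9], with the *bound output* $\bar a(b)$ added for convenience. A sum containing bound outputs may be read as $\nu b$ followed by the same sum with free outputs of $b$. This only inserts deterministic silent steps, which no fair test detects.

**Definition 2.1.** A process is

- *finitary* if it is given by a finite system of recursive equations with name parameters;
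- *finite-control* if, moreover, no occurrence of $\mid$ in this system can be reached again from its own operands;
- *sequential* if it contains no $\mid$;
- *internal* if it contains no free output $\bar a\langle b\rangle$.

Restricted parallel compositions of sequential finitary processes, as in [7], are finite-control. Our two-agent examples can be put in that form by making the second agent wait for a private start signal.

### 2.2. Transitions

A *state at stage* $n$ is a finite multiset of processes, called its *agents*. Each of its free names is either *public*, that is, in $[n]=\{1,\dots,n\}$, or *private*. Private names are taken up to renaming. The public names at the start of an experiment are the *initial channels*.

Silent steps are as in [9]. An agent $P\mid Q$ splits in two, or an agent takes a $\tau$ or $\nu b$ summand, or two agents communicate. Names created in these steps are private.

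Visible steps are the usual early inputs and outputs [20], with a canonical choice of fresh names. Their labels at stage $n$ are $a?c$ and $a!c$, for $a\in[n]$ and $c\in[n+1]$. The case $c=n+1$ is the input of a fresh name, or the output of a bound or private one, and leads to stage $n+1$. Such labels are called *internal*. Every state has finitely many transitions.

A *trace* is a word of consecutive labels. Its complement $\bar u$ exchanges $?$ and $!$. For a set $S$ of states, $S/u$ is the set of states reached from $S$ along the trace $u$, with arbitrary silent steps. We put $\mathrm{Tr}(S)=\{u \mid S/u\neq\emptyset\}$, and identify a state with its singleton.

We use the standard fact that a silent step of the union of two states $p$ and $t$ is a silent step of one of them, or a pair of complementary visible steps. If both are internal, only internal labels arise in this way.

### 2.3. Fair testing equivalence

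A *test* is any process. As is customary, processes under test do not contain $\heartsuit$.

**Definition 2.2.** $P$ *passes* $T$ if every pair silently reachable from $(P,T)$ can silently reach a pair that can perform $\heartsuit$. We write $P\sqsubseteq Q$ if $Q$ passes every test that $P$ passes, and $P\sim Q$ if they pass the same tests. The subscripts $\mathrm{fin}$ and $\mathrm{int}$ restrict attention to finitary and to internal tests, respectively.

Thus $\sim$ is the equivalence of [9], while $\sim_{\mathrm{fin}}$ is that of the π-calculus with its usual finite syntax. The process $\tau.P+\tau.Q$ passes exactly the tests that both $P$ and $Q$ pass. So, for each class of tests,
$$P\sqsubseteq Q \iff P\sim \tau.P+\tau.Q. \tag{2.1}$$

TOWER is the class of problems decidable in time bounded by a tower of exponentials of elementary height. Completeness for it is under elementary reductions [23].

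**Theorem 2.3.** *On finite-control processes, $\sim$ is $\Pi^1_1$-complete and $\sim_{\mathrm{fin}}$ is $\Pi^0_3$-complete. Both lower bounds hold for internal processes that never have more than two agents.*

**Theorem 2.4.** *On internal finite-control processes, $\sim_{\mathrm{int}}$ is decidable and TOWER-complete, and finitary internal tests suffice to define it. On sequential such processes, it coincides with $\sim$ and $\sim_{\mathrm{fin}}$, and is still TOWER-complete.*

Before turning to the proofs, let us record the consequences for models.

**Corollary 2.5.** *The following hold on finite-control processes.*

1. *If processes are computably assigned computable structures, such as presheaves, event structures or transition systems, then $\sim$ is neither isomorphism nor strong or weak bisimilarity of the denotations.*
2. *If processes are computably assigned recursively enumerable sets, as in effectively given domains, then equality of denotations is neither $\sim$ nor $\sim_{\mathrm{fin}}$. Neither equivalence has a sound and complete recursively enumerable proof system.*
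3. *Some two processes are distinguished by a test, but by no hyperarithmetical test. In particular, ${\sim}\neq{\sim_{\mathrm{fin}}}$.*

*Proof.* The relations in (1) are $\Sigma^1_1$, and those in (2) are $\Pi^0_2$. Passing a test is arithmetical in the test, and $\Pi^1_1$ is closed under existential quantification over hyperarithmetical sets, by Kleene's theorem [18]. So if (3) failed, the $\Sigma^1_1$-complete relation $\not\sim$ would be $\Pi^1_1$. ∎

## 3. Separating sets and tests

In Section 3.1, we extract a set of traces from any distinguishing test. In Section 3.2, we give the construction that concludes both of our reductions. Section 3.3 compares classes of tests.

### 3.1. Separating sets

For a set $V$ of traces, let ${\downarrow}V$ consist of the empty trace $\varepsilon$ and all prefixes of members of $V$.

**Definition 3.1.** Let $S$ and $R$ be sets of states at the same stage. We say that $V$ *separates $S$ from $R$* if

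- (S1) $V\cap \mathrm{Tr}(R)=\emptyset$, and
- (S2) for all $u\in{\downarrow}V$ and $p\in S/u$, there is $w\in \mathrm{Tr}(p)$ such that $uw\in V$.

In that case, for every $u\in{\downarrow}V$, the residual $u^{-1}V=\{w\mid uw\in V\}$ separates $S/u$ from $R/u$.

**Lemma 3.2.** *If $P$ passes $T$ and $Q$ does not, then there are a trace $s$, a state $q\in Q/s$, and a set $V$ separating $P/s$ from $q$. If $P$, $Q$ and $T$ are internal, then $s$ and $V$ may be taken internal.*

*Proof.* Some interaction $s$ leads $(Q,T)$ to a pair $(q,t)$ from which $\heartsuit$ is unreachable. Let $V$ consist of all $w$ such that $t$ has a $\heartsuit$-free run with trace $\bar w$ to a state that can perform $\heartsuit$. In the internal case, keep only the internal $w$. Condition (S1) holds by the choice of $(q,t)$.

Let $u\in{\downarrow}V$ and $p\in P/su$. Then $t$ reaches some $t'$ along $\bar u$, and $(p,t')$ is silently reachable from $(P,T)$. So $(p,t')$ reaches success by some interaction $w$, which gives (S2). ∎

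### 3.2. Restarting

Lemma 3.2 quantifies over all $s$ and $q$. The following construction lets us ignore this quantification.

A *tree test* is a sequential test without $\tau$ or $\nu$ prefixes, whose free outputs are all on initial channels. It is *computable* if an algorithm lists the prefixes offered at any given node.

**Lemma 3.3.** *Let $A$ and $B$ be finite-control processes, with $B$ sequential, and let $r$ be a further initial channel. Define $P$ and $Q$ recursively as follows: $P$ is $B$ with the summand $\bar r.(\tau.P+\tau.A)$ added to every sum, and $Q$ is $B$ with $\bar r.Q$ added to every sum.*

1. *If $P\not\sqsubseteq Q$, then, at some stage, some set separates $A$ from $B$.*
2. *Suppose that $A$ passes a tree test $T$ not mentioning $r$, and that $\heartsuit$ is unreachable from $(B,T)$. Then some tree test is passed by $P$ and not by $Q$. It is computable if $T$ is, and internal if $T$ is.*

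*Proof.* (1) Take $s$, $q$ and $V$ from Lemma 3.2. By always choosing $\tau.P$, the process $P$ can mimic $Q$. So $P/s$ contains the twin $p$ of $q$, built on the same state of $B$. By (S2), $p$ has a run with trace $w\in V$. This run must enter $A$, for otherwise $q$ could mimic it, contradicting (S1). Hence $w$ has a prefix $u$ with $A\in p/u$ and $Q\in q/u$. As $\mathrm{Tr}(B)\subseteq \mathrm{Tr}(Q)$, the set $u^{-1}V$ separates $A$ from $B$.

(2) Let $T'$ be $T$ with the summand $r.T'$ added to every sum. As long as $P$ has not entered $A$, it can restart if necessary and reach $(A,T')$. From there on, the runs are those of $(A,T)$. So $P$ passes $T'$. After its last restart, any run of $(Q,T')$ is a run of $(B,T)$, so it cannot succeed. ∎

Note that $P$ and $Q$ are finite-control, and are internal when $A$ and $B$ are.

### 3.3. Comparing classes of tests

**Lemma 3.4.** *For every computable tree test $T$, some finitary test $T'$ is passed by exactly the same processes. If $T$ is internal, so is $T'$.*

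*Proof.* The test $T'$ simulates a Turing machine whose tape is a chain of agents. Neighbours share private channels, one for each control state and direction. Exactly one cell is active, and it passes control to a neighbour by a signal. It may also split in two, creating new private channels between the halves. All cells know the initial channels. Those in the left part of the tape each store one more name. The right part records the current node of $T$, and which cell stores each name bound on the path to it.

The machine cycles forever through the prefixes $\pi$ of the current node. Each involves at most one stored name. The machine moves to the cell storing it, or to the leftmost cell if there is none, and offers there a choice between $\pi$ and $\tau$. After $\tau$, it proceeds to the next prefix. After $\pi$, the cell splits to store the name bound by $\pi$, if any, and the machine updates its records.

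Finitely many equations describe all this. The linking channels are never sent, and only one agent at a time acts on any other channel. Every state representing a node can silently reach an offer of each prefix of that node, and of no other. So relating nodes to the states representing them is a weak bisimulation. Weakly bisimilar tests are passed by the same processes. ∎

**Lemma 3.5.** *On sequential internal processes, $\sim$ and $\sim_{\mathrm{int}}$ coincide.*

*Proof.* We replace a test by one that sends fresh aliases. For a test state $t$ at stage $m$ and a map $\sigma\colon[n]\to[m]$, let $T^{t,\sigma}$ be the sum of the following terms, where $x$ ranges over $[n]$:

- $\heartsuit.0$, if $t$ can perform $\heartsuit$;
- $\tau.T^{t',\sigma}$, for each silent step from $t$ to $t'$;
- $\bar x(n+1).T^{t',\sigma[n+1\mapsto c]}$, for each step from $t$ to $t'$ labelled $\sigma(x)!c$;
- $x(n+1).T^{t',\sigma[n+1\mapsto m+1]}$, for each step from $t$ to $t'$ labelled $\sigma(x)?(m+1)$.

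This test is internal. Let $p$ be a sequential internal state at stage $n$. Having a single agent, $p[\sigma]$ cannot communicate with itself, so its steps are exactly the instances of those of $p$. Hence $(p,T^{t,\sigma})\mapsto(p[\sigma],t)$ is a strong bisimulation for silent steps, which preserves and reflects the ability to perform $\heartsuit$. So $P$ passes $T$ iff it passes $T^{T,\mathrm{id}}$. ∎

## 4. Geometric theories as processes

In this section, we prove Theorem 2.3. We introduce a class of geometric theories in Section 4.1 and translate them into processes in Section 4.2. In Section 4.3, we relate models to tests. We conclude in Section 4.4 with a theory of tilings.

### 4.1. Theories

Fix a finite set $\mathrm{Rel}$ of binary relation symbols. An *instruction* is $\mathsf{pick}\ z$ or $\mathsf{check}\ R(z,z')$, for variables $z,z'$ and $R\in\mathrm{Rel}$.

A *query* $\psi$ with parameters $\vec x$ is a regular language of instructions in which parameters are never picked, and other variables are picked before being checked. In a structure, $\psi$ *holds* at $\vec a$ if some word of $\psi$ can be executed from $\vec x:=\vec a$. Here $\mathsf{pick}$ assigns an arbitrary element, and $\mathsf{check}$ requires a fact to be true. The empty language is written $\bot$.

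An *axiom* is a sequent $\varphi\vdash_{\vec x}\psi$, where $\varphi$ is a finite conjunction of atoms over $\vec x$ and $\psi$ is a query with parameters $\vec x$. A *theory* is a finite set of axioms. Its *models* are the non-empty countable structures in which each $\psi$ holds wherever $\varphi$ does.

Without changing its models, we assume that every theory

- (N1) contains $\ \vdash \mathsf{pick}\ z$;
- (N2) contains $R(x,y)\vdash_{x,y}\mathsf{check}\ R(x,y)$ for each $R$;
- (N3) is closed under reordering and identifying parameters.

**Proposition 4.1.** *From a theory, one can compute internal finite-control processes $P$ and $Q$, with at most two agents, such that $P\not\sqsubseteq Q$ iff the theory has a model. If it has a computable model, then $P\not\sqsubseteq_{\mathrm{fin}}Q$.*

We construct processes $A$ and $B$ to which Lemma 3.3 applies.

### 4.2. The processes

The initial channels are $\mathsf{set}$, $\mathsf{ok}$, and the *letters* $\Lambda=\mathrm{Rel}\cup\{\mathsf{new},\bullet\}$. We put $A=M\mid H$. The *holder* $H$ keeps the last name that it received on $\mathsf{set}$, and offers to output on it:
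$$H=\mathsf{set}(y).H\langle y\rangle,\qquad H\langle y\rangle=\bar y.H\langle y\rangle+\mathsf{set}(y').H\langle y'\rangle .$$

The *monitor* $M$ is sequential. It executes instructions as the following sequences of prefixes:
$$\mathsf{pick}\ z:\quad \overline{\mathsf{new}}(z), \qquad\qquad \mathsf{check}\ R(x,y):\quad \bar R\,.\,x\,.\,\bar\bullet\,.\,\bar\bullet\,.\,y\,.\,\bar\bullet .$$
The inputs on $x$ and $y$ are meant to synchronise with $H$, and thus to compare names. The control of $M$ is as follows.

- It starts in a state $\mathrm{Idle}$. For each axiom $\varphi\vdash_{x_1,\dots,x_k}\psi$, a silent step starts a sequence that picks $x_1,\dots,x_k$, checks the atoms of $\varphi$, and ends in a state $\mathrm{Due}_\psi\langle\vec x\rangle$.
- From $\mathrm{Due}_\psi\langle\vec x\rangle$, a silent step starts a finite automaton for $\psi$. Its accepting states have the summand $\overline{\mathsf{ok}}.0$.
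- *Skipping.* Every state in which no check is in progress, except the final $0$, has a loop $\bar a$ for each letter $a$.
- *Giving up.* Every state strictly between $\mathrm{Idle}$ and $\mathrm{Due}_\psi\langle \vec x\rangle$ has the summand $\tau.\mathrm{Idle}$. Every state after $\mathrm{Due}_\psi\langle\vec x\rangle$, except the final $0$, has the summand $\tau.\mathrm{Due}_\psi\langle\vec x\rangle$.

The names stored by $M$ are created by $M$, so they differ from the initial channels. Hence $M$ and $H$ communicate only when $M$ inputs on the name that $H$ holds. The visible steps of $A$ are of three kinds:

- *plain* steps: $M$ outputs on a letter, or $H$ inputs on $\mathsf{set}$;
- *stray* steps: $M$ inputs on a stored name, or $H$ outputs on the name it holds;
- the *final* step: $M$ outputs on $\mathsf{ok}$.

Stray steps let a test fake a comparison. The role of $B$ is to make this useless for distinguishing $A$ from $B$.

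The process $B$ is sequential. Its states are triples $(m,h,f)$ of a state of $M$, a state of $H$, and a flag $f$, initially $0$. It has the $\tau$-summands and letter outputs of $m$, and the $\mathsf{set}$ input of $h$, all leaving $f$ unchanged. In addition, it has

- $\tau.(m',h,f)$ and $x.(m',h,1)$, for each input summand $x.m'$ of $m$;
- $\bar y.(m,h,1)$, if $h=H\langle y\rangle$;
- $\overline{\mathsf{ok}}.(0,h,1)$, if $m$ offers $\overline{\mathsf{ok}}$ and $f=1$.

By construction, we have:

**Lemma 4.2.** *If a run of $A$ has its trace outside $\mathrm{Tr}(B)$, then it contains the final step, and no stray step precedes it.*

### 4.3. Models and tests

**Lemma 4.3.** *If the theory has a model $\mathfrak M$, then $A$ passes a tree test $T$ such that $\heartsuit$ is unreachable from $(B,T)$. If $\mathfrak M$ is computable, so is $T$.*

*Proof.* Let $e_0,e_1,\dots$ list each element of $\mathfrak M$ infinitely often. The test is an infinite sequence of prefixes, each offered in a sum with $\mathsf{ok}.\heartsuit.0$. The sequence is made of two kinds of block:

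- *creations* $\mathsf{new}(y_i)$, for $i=0,1,\dots$ in order, where $y_i$ stands for $e_i$;
- *announcements* $\overline{\mathsf{set}}\langle y_i\rangle\,.\,R\,.\,\bullet\,.\,\overline{\mathsf{set}}\langle y_j\rangle\,.\,\bullet\,.\,\bullet$, where $y_i,y_j$ have been created and $R(e_i,e_j)$ is true.

We schedule blocks so that every possible announcement occurs infinitely often. The test never communicates on any $y_i$. So the flag of $B$ is never set, and $(B,T)$ cannot succeed. Likewise, $A$ makes no stray step.

A check of $R(x,y)$ can only start at the prefix $R$ of an announcement, and $M$ cannot skip during it. Its input on $x$ occurs while $H$ holds $y_i$, and its input on $y$ while $H$ holds $y_j$. So it can be completed exactly when $x=y_i$ and $y=y_j$. Consequently, $M$ reaches $\mathrm{Due}_\psi\langle\vec x\rangle$ only if the premise of the axiom is true of the elements that $\vec x$ stands for. In that case $\psi$ holds of them too.

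Consider any reachable pair. If the final step has occurred, the test can succeed. Otherwise $M$ can silently reach some state $\mathrm{Due}_\psi\langle\vec x\rangle$, by giving up and, if it is then idle, using (N1). Choose an execution of a word of $\psi$ in $\mathfrak M$. The monitor reproduces it, skipping until the next suitable creation or announcement before each instruction. It then outputs on $\mathsf{ok}$. ∎

**Lemma 4.4.** *If, at some stage, a set $V$ separates $A$ from $B$, then the theory has a model.*

*Proof.* Call a run *plain* if all its visible steps are, and call its trace plain too. After a plain run, the state of $H$ is determined by the trace. While $M$ is in a skipping state, $A$ can follow any word of plain labels without $M$ changing state. We first observe:

> $(*)$ If a plain run with trace $u\in{\downarrow}V$ leads to $p$, then $p$ has a plain run with some trace $u'$ such that $uu'\in{\downarrow}V$, at the end of which $M$ offers $\overline{\mathsf{ok}}$.

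Indeed, (S2) extends the given run to one whose trace is in $V$, hence outside $\mathrm{Tr}(B)$. By Lemma 4.2, it suffices to stop just before the final step.

Say that $(\psi,\vec a)$ is *due at* $u$ if some plain run with trace $u$ ends with $M$ in $\mathrm{Due}_\psi\langle\vec a\rangle$. By skipping, it is then due at all plain extensions of $u$. The pair given by (N1) is due at $\varepsilon$.

We build plain traces $u_0=\varepsilon,u_1,\dots$ in ${\downarrow}V$. To obtain $u_{i+1}$, we choose a pair due at $u_i$ and *serve* it, that is, extend $u_i$ by $(*)$. Finitely many pairs are due at each $u_i$, so we can serve every pair that ever becomes due infinitely often. Let $\xi$ be the limit of the $u_i$.

We now define a structure $\mathfrak M$. Its elements are the names created by the $\mathsf{new}$ labels of $\xi$. There are infinitely many, by (N1). A factor of $\xi$ *announces* $R(a,b)$ if $M$ can perform one complete check of $R(a,b)$ in a plain run along that factor, with $H$ starting in the state determined by the preceding part of $\xi$. We let $R(a,b)$ be true when some factor announces it.

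When $(\psi,\vec a)$ is served, the part of the run after the last visit to $\mathrm{Due}_\psi\langle\vec a\rangle$ executes a word of $\psi$. Its picks are elements, and its checks are announced. Hence *if $(\psi,\vec a)$ ever becomes due, then $\psi$ holds at $\vec a$*.

Next, *every true fact is announced arbitrarily late*. Suppose that a factor announces $R(a,b)$. It contains no $\mathsf{new}$ label, and $H$ holds each of $a$ and $b$ at some point in it. So both are created before it starts. By (N2) and (N3), $M$ can pick them as they are created, skip to that factor, and complete the check. Thus $\mathsf{check}\ R(a,b)$ becomes due. It is served infinitely often, and each service announces $R(a,b)$ again.

Finally, let the premise of an axiom be true at $\vec a$. By (N3), we may assume that the entries of $\vec a$ are distinct and listed in order of creation. The monitor can pick them, and then check the atoms of the premise on successive announcements. So the conclusion becomes due, and therefore holds. Hence $\mathfrak M$ is a model. ∎

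*Proof of Proposition 4.1.* Take $P$ and $Q$ from Lemma 3.3. If $P\not\sqsubseteq Q$, then Lemmas 3.3(1) and 4.4 give a model. Conversely, Lemmas 4.3 and 3.3(2) turn a model into a distinguishing tree test. If the model is computable, Lemma 3.4 makes this test finitary. ∎

### 4.4. High undecidability

A *recurring tile system* consists of a finite set $D$, relations $\mathrm{Hor},\mathrm{Ver}\subseteq D^2$, and tiles $d_0,d_1\in D$. A *solution* is a map $\mathbb N^2\to D$ respecting both relations, with $d_0$ at the origin and $d_1$ infinitely often in the first column. We use Harel's construction [11, 12] in the following form.

**Fact 4.5.** *From a computable tree $\mathcal T\subseteq\mathbb N^{*}$, one can compute a recurring tile system that has a solution iff $\mathcal T$ has an infinite branch. A computable branch yields a computable solution.*

The rows are the successive configurations of a nondeterministic Turing machine. The machine guesses a branch, and produces $d_1$ on its leftmost cell each time it has verified one more node. The last sentence of Fact 4.5 holds because the branch determines the run.

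**Lemma 4.6.** *From a recurring tile system, one can compute a theory that has a model iff the system has a solution. A computable solution yields a computable model.*

*Proof.* The symbols are $h$, $v$, $m$ and the tiles. We abbreviate $R(x,x)$ to $R(x)$. The axioms are:

1. $\vdash \exists x.\ d_0(x)\wedge m(x)$;
2. $\vdash_x \exists y\,\exists z.\ h(x,y)\wedge v(x,z)\wedge\bigvee_{d\in D}d(x)$;
3. $h(x,y)\wedge v(x,z)\wedge v(y,w)\vdash h(z,w)$;
4. $d(x)\wedge h(x,y)\wedge d'(y)\vdash\bot$ for $(d,d')\notin\mathrm{Hor}$, and likewise for $v$ and $\mathrm{Ver}$;
5. $m(x)\vdash$ "some non-empty $v$-path from $x$ ends at a $y$ with $d_1(y)\wedge m(y)$".

The last conclusion is a query, which follows the path by picking two variables alternately.

A solution gives a model on $\mathbb N^2$, with $m$ the first column. Conversely, consider a model. Axioms 1 and 5 give an infinite $v$-path $(a_{0,j})_j$ that starts at an element satisfying $d_0$, and meets $d_1$ infinitely often. By axiom 2, choose an $h$-path $(a_{i,0})_i$ from $a_{0,0}$, and for each $i>0$ a $v$-path $(a_{i,j})_j$ from $a_{i,0}$. By axiom 3 and induction on $j$, we have $h(a_{i,j},a_{i+1,j})$ throughout.

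Give $(i,j)$ any tile true of $a_{i,j}$, choosing $d_0$ at the origin and $d_1$ infinitely often above it. By axiom 4, this is a solution. ∎

*Proof of Theorem 2.3.* Transition systems are finitely branching and computable from the terms, so "$P$ passes $T$" is $\Pi^0_2$ in a code for $T$. Quantifying over all codes gives the bound $\Pi^1_1$. Quantifying over finite programs gives $\Pi^0_3$.

By Fact 4.5, Lemma 4.6 and Proposition 4.1, a computable tree $\mathcal T$ effectively yields $P$ and $Q$ such that $P\sqsubseteq Q$ iff $\mathcal T$ has no infinite branch. This property of trees is $\Pi^1_1$-complete.

Now consider a $\Sigma^0_3$ set $\{e\mid\exists x\,\forall y\,\exists z.\ \rho(e,x,y,z)\}$, with $\rho$ decidable. Let $\mathcal T_e$ be the tree of sequences $(x,z_0,\dots,z_j)$ such that $\rho(e,x,i,z_i)$ for all $i\le j$. If $e$ is in the set, then $\mathcal T_e$ has a computable branch, so $P\not\sqsubseteq_{\mathrm{fin}}Q$. Otherwise it has no branch at all, so $P\sqsubseteq Q$.

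In both cases, we conclude by (2.1). ∎

## 5. Deciding fair testing for internal mobility

We now fix internal finite-control processes $P$ and $Q$, and consider only internal labels. In Section 5.1, we express $P\sqsubseteq_{\mathrm{int}}Q$ through a greatest fixed point on pairs of sets of states. These sets may involve unboundedly many names, so in Section 5.2 we classify them into finitely many types. Section 5.3 computes the fixed point on types.

### 5.1. A fixed point

A *pair* $X=(S,R)$ consists of finite sets of states at the same stage, reachable from $P$ and from $Q$ respectively, and closed under silent steps. We write $X/u=(S/u,R/u)$.

For a set $\mathcal W$ of pairs, let $\Phi(\mathcal W)$ consist of those $X=(S,R)$ such that every $p\in S$ has a trace $w$ with
$$R/w=\emptyset\qquad\text{and}\qquad X/u\in\mathcal W\ \text{ for all prefixes $u$ of $w$.}$$
Let $W$ be the greatest fixed point of $\Phi$.

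**Proposition 5.1.** *$P\not\sqsubseteq_{\mathrm{int}}Q$ iff $(P/s,\,q/\varepsilon)\in W$ for some $s$ and some $q\in Q/s$. In that case, $P$ and $Q$ are distinguished by an internal tree test, which is computable if $W$ is decidable.*

*Proof.* Let $\mathcal W$ be the set of pairs $(S,R)$ such that some set of internal traces separates $S$ from $R$. By (S1), (S2) and closure under residuals, $\mathcal W\subseteq\Phi(\mathcal W)$, so $\mathcal W\subseteq W$. Lemma 3.2 now gives one direction.

Conversely, let $X=(P/s,q/\varepsilon)\in W$. Let $U$ consist of the traces $u$ such that $X/u'\in W$ for all prefixes $u'$ of $u$. For $u\in U$, define $T_u$ as the sum of

- $\bar\alpha.T_{u\alpha}$, for each of the finitely many labels $\alpha$ with $u\alpha\in U$, and
- $\heartsuit.0$, if $q/u=\emptyset$.

Here a complemented label is read as the corresponding prefix. The test offers the prefixes of $\bar s$ one by one, each in a sum with $\heartsuit.0$, and then continues as $T_\varepsilon$.

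Against $Q$, it reaches $(q,T_\varepsilon)$. If this in turn reaches $(q',T_u)$, then $q'\in q/u$, so $T_u$ does not offer $\heartsuit$. Hence $Q$ fails.

Against $P$, success is immediately available until $s$ is complete. After that, any reachable pair is $(p,T_u)$ with $p\in P/su$ and $X/u\in W=\Phi(W)$. So $p$ has a trace $w$ with $uw\in U$ and $q/uw=\emptyset$. Hence $P$ passes. ∎

### 5.2. Types

A *signature* $\Gamma$ is a finite set of symbols with arities, and its *width* is the largest arity. An *atom* is an expression $g(x_1,\dots,x_r)$, with $g$ of arity $r$ and pairwise distinct names $x_i$.

The *derived signature* $\partial\Gamma$ has symbols $g_1,\dots,g_r$ of arity $r-1$ for each $g$ of arity $r$. If $p=g(x_1,\dots,x_r)$ and $x=x_i$, let $\partial_xp$ be $g_i$ applied to the remaining names. For a set $X$ of atoms, let
$$\partial_xX=\{\partial_xp\mid p\in X,\ x\text{ occurs in }p\}.$$
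Thus $\partial_x$ selects the atoms containing $x$, and records where it occurs.

**Definition 5.2.** For a finite set $X$ of atoms and $p=g(x_1,\dots,x_r)\in X$, define by induction on the width
$$\begin{aligned}
\mathrm{loc}(X,p)&=\big(g,\ \mathrm{pt}(\partial_{x_1}X,\partial_{x_1}p),\ \dots,\ \mathrm{pt}(\partial_{x_r}X,\partial_{x_r}p)\big),\\
\mathrm{tp}(X)&=\{\mathrm{loc}(X,p')\mid p'\in X\},\\
\mathrm{pt}(X,p)&=\big(\mathrm{tp}(X),\ \mathrm{loc}(X,p)\big).
\end{aligned}$$
We call $\mathrm{tp}(X)$ the *type* of $X$, and $\mathrm{pt}(X,p)$ the *pointed type* of $(X,p)$.

Types are computable and mention no names. Let $N(\Gamma)$ be the number of pointed types over $\Gamma$, and $d$ the width. There are $\ell\le|\Gamma|\cdot (1+N(\partial\Gamma))^d$ values of $\mathrm{loc}$, and $N(\Gamma)\le \ell\,2^\ell$. So $N(\Gamma)$ is bounded by a tower of $O(d+1)$ exponentials over $|\Gamma|+d$.

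We need types to be compatible with transitions. A *rule* from $\Gamma$ to $\Delta$, with parameters $\gamma_1,\dots,\gamma_m$, is an expression
$$g(\xi_1,\dots,\xi_r)\mapsto h(\eta_1,\dots,\eta_s),$$
where the $\eta_j$ are distinct members of $\{\xi_1,\dots,\xi_r,\gamma_1,\dots,\gamma_m\}$. Let $F$ be a set of rules, and let $\vec c$ be $m$ distinct names *not occurring in* $X$. We write $FX$ for the set of all results of applying a rule of $F$ to an atom of $X$, with $\vec\gamma:=\vec c$.

**Lemma 5.3.** *Fix $F$. Independently of $X$ and $\vec c$, the type $\mathrm{tp}(X)$ determines $\mathrm{tp}(FX)$. Moreover, if $\rho\in F$ applies to $p\in X$, then $\rho$ and $\mathrm{pt}(X,p)$ determine $\mathrm{pt}(FX,\rho p)$.*

*Proof.* We proceed by induction on the width of $\Delta$, for all $\Gamma$ and $F$ at once. We first show that $\rho$ and $\mathrm{pt}(X,p)$ determine $\mathrm{loc}(FX,\rho p)$. The head symbol is given by $\rho$. Consider the $j$th argument $y$ of $\rho p$. There are two cases, and $\rho$ tells us which one applies.

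*The name $y$ is the $i$th argument of $p$.* Then $y$ is not in $\vec c$, so every occurrence of $y$ in $FX$ comes from an occurrence in $X$. Hence $\partial_y(FX)=F'(\partial_yX)$, where $F'$ has the rule
$$g_{k}(\vec\xi\setminus\xi_{k})\mapsto h_{l}(\vec\eta\setminus\eta_{l})$$
whenever $F$ has a rule $g(\vec\xi)\mapsto h(\vec\eta)$ with $\eta_{l}=\xi_{k}$. Also $\partial_y(\rho p)=\rho'(\partial_yp)$, for the rule $\rho'$ so obtained from $\rho$. The target of $F'$ is $\partial\Delta$. By induction, $\mathrm{pt}(\partial_y(FX),\partial_y(\rho p))$ is determined by $\mathrm{pt}(\partial_yX,\partial_yp)$, which is a component of $\mathrm{loc}(X,p)$.

*The name $y$ is $c_i$.* Then $y$ does not occur in $X$. Hence $\partial_y(FX)=F''X$, where $F''$ has the rule $g(\vec\xi)\mapsto h_{l}(\vec\eta\setminus\eta_{l})$ whenever $F$ has a rule $g(\vec\xi)\mapsto h(\vec\eta)$ with $\eta_{l}=\gamma_i$. Again $\partial_y(\rho p)$ is obtained from $p$ by the corresponding rule, and the target is $\partial\Delta$. By induction, $\mathrm{pt}(\partial_y(FX),\partial_y(\rho p))$ is determined by $\mathrm{pt}(X,p)$.

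This proves the claim about $\mathrm{loc}$. Now $\mathrm{tp}(X)$ determines the set of all $\mathrm{pt}(X,p)$, and every member of $FX$ has the form $\rho p$. So $\mathrm{tp}(X)$ determines $\mathrm{tp}(FX)$. The statement on pointed types follows. ∎

### 5.3. The algorithm

States reachable from $P$ or $Q$ have boundedly many agents, each a subterm of $P$ or $Q$ up to renaming. So, up to injective renaming of public names, there are finitely many such states, and we can list them. Let $\Gamma$ have one symbol for each, whose arguments are its free public names. We keep the symbols for $P$ and for $Q$ disjoint. Both $|\Gamma|$ and its width are elementary in the size of the input.

We represent states by atoms. Several atoms may denote the same state, which is harmless since they have the same transitions. A pair $(S,R)$ is then a single set $X$ of atoms.

Consider a label $\alpha$ on the channel $x$, with fresh name $c$. Only states containing $x$ can perform it, and their successors contain no new public name but $c$. Transitions commute with injective renaming. So
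$$X/\alpha=F^{\pm}(\partial_xX), \tag{5.1}$$
where $F^{+}$ and $F^{-}$ are two fixed, computable sets of rules from $\partial\Gamma$ to $\Gamma$. They describe outputs and inputs respectively, including any silent steps before and after. Their two parameters are instantiated by $x$ and $c$, neither of which occurs in $\partial_xX$.

**Lemma 5.4.** *Membership of $X$ in $W$ depends only on $\mathrm{tp}(X)$, and is decidable in time elementary in $N(\Gamma)$ and the size of $X$.*

*Proof.* Consider the graph whose vertices are the $(X,p)$, for $X=(S,R)$ a pair and $p\in S$. It has an edge from $(X,p)$ to $(X/\alpha,p')$ whenever $p'\in p/\alpha$.

Equality of pointed types is a bisimulation on this graph. Indeed, an edge uses some argument $x$ of $p$, and applies a rule of $F^\pm$ to $\partial_xp$. The pointed type of $(\partial_xX,\partial_xp)$ is a component of that of $(X,p)$. So, by (5.1) and Lemma 5.3, the same argument position and the same rule lead from vertices of equal pointed type to vertices of equal pointed type.

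Now $X\in\Phi(\mathcal W)$ says that from each $(X,p)$ there is a path, through pairs in $\mathcal W$, to a vertex with $R=\emptyset$. The type of $X$ determines whether $R=\emptyset$, and determines the set of pointed types of the vertices $(X,p)$. So if $\mathcal W$ is a union of types, then so is $\Phi(\mathcal W)$. The decreasing iteration of $\Phi$ from the set of all pairs therefore stabilises after finitely many steps, at $W$.

To compute it, explore the graph from $X$, following edges and changing the distinguished atom, and keep one representative of each pointed type. At most $N(\Gamma)$ representatives are kept, and each involves at most $N(\Gamma)$ names beyond those of $X$. Then iterate $\Phi$ on the resulting finite graph. ∎

**Proposition 5.5.** *The relation $\sqsubseteq_{\mathrm{int}}$ on internal finite-control processes is in TOWER, and finitary internal tests suffice to define it.*

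*Proof.* It remains to handle the quantification over $s$ and $q$ in Proposition 5.1. Consider the graph whose vertices are the $(S\cup\{q\},q)$, with $S$ a silently closed set of $P$-states and $q$ a single $Q$-state. Its edges lead to $(S/\alpha\cup\{q'\},q')$, for $q'\in q/\alpha$. We start from the vertices with $S=P/\varepsilon$ and $q\in Q/\varepsilon$.

Each edge is an instance of (5.1), with all rules for $P$ and just one rule for $Q$. So equality of pointed types is again a bisimulation, and we can find representatives of all reachable pointed types.

The pair $(S,q/\varepsilon)$ arises from $S\cup\{q\}$ by a fixed set of rules without parameters. By Lemmas 5.3 and 5.4, its membership in $W$ depends only on the type of $S\cup\{q\}$. It therefore suffices to check the representatives. The total time is elementary in $N(\Gamma)$.

Finally, $W$ is decidable, so the distinguishing test of Proposition 5.1 is computable. Lemma 3.4 makes it finitary. ∎

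## 6. A non-elementary lower bound

To finish the proof of Theorem 2.4, we show TOWER-hardness for sequential processes. In Section 6.1, we compile a small logic into processes. In Section 6.2, we use this logic to verify very long counters.

### 6.1. Challenges

Fix a finite alphabet $\Sigma$ and a separator $\#\notin\Sigma$. *Challenges* are generated by
$$\chi::=L\ \Big|\ \chi\vee\chi\ \Big|\ \chi\wedge\chi\ \Big|\ \exists x.\chi\ \Big|\ {\triangleright}\chi .$$
A challenge is evaluated at a word $z$ over $\Sigma\cup\{\#\}$ and an assignment $\theta$ of positions of $z$ to its free variables.

- An atomic challenge $L$ is a regular property of the word with the positions of its variables marked, given by a deterministic automaton.
- The connectives $\vee$ and $\wedge$ have their usual meaning, and $\exists$ ranges over the positions of $z$.
- ${\triangleright}\chi$ is true at $(z,\theta)$ if $\chi$ is true at $(zz'\#,\theta)$ for *all* $z'\in\Sigma^*$.

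A closed challenge is evaluated at the empty word. Intuitively, the test writes words and chooses conjuncts, while the process chooses positions and disjuncts.

**Proposition 6.1.** *From a closed challenge $\chi_0$, one can compute in elementary time sequential internal finite-control processes $P$ and $Q$ such that $\chi_0$ is true iff $P\sqsubseteq Q$, iff $P\sqsubseteq_{\mathrm{int}}Q$.*

*Proof.* We assume that distinct quantifiers bind distinct variables. The initial channels are the members of $\Sigma\cup\{\#\}$, together with $\ell_0$, $\ell_1$ and $\mathsf{ok}$. A position of the word is represented by the fresh name emitted with its letter.

We define a sequential process $A$. Its states are triples $(\chi,\theta',\delta)$. Here $\chi$ is an occurrence of a subchallenge, $\theta'$ is a partial assignment of names to variables, and $\delta$ lists the current states of all the automata. Initially $\chi=\chi_0$ and $\theta'$ is empty. The summands depend on $\chi$ as follows, with unchanged components omitted.

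- For ${\triangleright}\chi'$, there is a summand $\bar a(y)$ for each $a\in\Sigma\cup\{\#\}$ and each set $Y$ of unassigned variables. It assigns $y$ to the variables in $Y$, and feeds the automata the letter $a$ marked with $Y$. It moves to $\chi'$ if $a=\#$, and otherwise stays at ${\triangleright}\chi'$.
- For $\chi^0\wedge\chi^1$, the sum is $\bar\ell_0.\chi^0+\bar\ell_1.\chi^1$.
- For $\chi^0\vee\chi^1$, it is $\tau.\bar\ell_0.\chi^0+\tau.\bar\ell_1.\chi^1$.
- For $\exists x.\chi'$, it is $\tau.\overline{\mathsf{ok}}.0$, plus $\tau.\bar b.\chi'$ if $\theta'(x)$ is defined and equals $b$.
- For $L$, it is $0$ if the automaton for $L$ accepts, and $\overline{\mathsf{ok}}.0$ otherwise.

Let $B$ be $A$ with all summands $\overline{\mathsf{ok}}.0$ deleted. Its traces are those of $A$ that do not use $\mathsf{ok}$. Both processes have elementary size.

Let $\theta$ assign positions of $z$ to the variables bound above $\chi$. Let $S(\chi,z,\theta)$ be the silent closure of the set of states $(\chi,\theta',\delta)$, where $\theta'$ ranges over *all* partial assignments of positions of $z$ that extend $\theta$, and $\delta$ is determined by $z$ and $\theta'$. Then $A/\varepsilon=S(\chi_0,\varepsilon,\emptyset)$. Naming output labels by their channels, the set $S(\chi,z,\theta)$ is taken

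- by $\ell_i$ to $S(\chi^i,z,\theta)$, if $\chi$ is a conjunction or a disjunction;
- by a position $b$ of $z$ to $S(\chi',z,\theta[x\mapsto b])$, if $\chi=\exists x.\chi'$;
- by $z'\#$ to $S(\chi',zz'\#,\theta)$, if $\chi={\triangleright}\chi'$.

*Suppose that $\chi_0$ is true, and that $V$ separates $A$ from $B$ at some stage.* Let $u$ lead to $S(\chi,z,\theta)$ by the steps just listed. We show by induction on $\chi$ that if $\chi$ is true at $(z,\theta)$, then $u\notin{\downarrow}V$. Assume that $u\in{\downarrow}V$. By (S1), any continuation supplied by (S2) must contain $\mathsf{ok}$.

- If $\chi$ is atomic, the state is $0$, and there is no such continuation.
- For a disjunction, apply (S2) to the state committed to a true disjunct.
- For $\exists x.\chi'$, apply (S2) to a state committed to output on a witness $b$.
- For a conjunction or for ${\triangleright}\chi'$, apply (S2) to any state. The continuation begins with some $\ell_i$, or with some $z'\#$, and every such choice leads to a true challenge.

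In the last three cases, we contradict the induction hypothesis. As $\varepsilon\in{\downarrow}V$, no such $V$ exists.

*Suppose that $\chi_0$ is false.* For $\chi$ false at $(z,\theta)$, we define by induction a finite internal tree test passed by all states in $S(\chi,z,\theta)$.

- For an atomic challenge, take $\mathsf{ok}.\heartsuit.0$.
- For a disjunction, offer both $\ell_0$ and $\ell_1$.
- For a conjunction, offer only the $\ell_i$ of a false conjunct.
- For $\exists x.\chi'$, offer $\mathsf{ok}.\heartsuit.0$ and an input on every position of $z$.
- For ${\triangleright}\chi'$, input the letters of $z'\#$, for some counterexample $z'$.

After each of these offers, continue with the test for the resulting false challenge. Every $\heartsuit$ follows an input on $\mathsf{ok}$, so $B$ cannot succeed against this test.

Lemma 3.3 now gives $P$ and $Q$. ∎

### 6.2. Counters

Let $t_0=1$ and $t_{j+1}=2^{t_j}$. We reduce from the following problem. We are given $k$ in unary, a set $D$ of tiles with horizontal and vertical constraints, and the sets of tiles allowed along each of the four borders. We ask whether some rectangle of width $t_k$ can be tiled. The usual encoding of space-bounded Turing machines by tilings [24] shows that this is TOWER-hard.

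The alphabet $\Sigma$ consists of $D$, the bits $0,1$, and markers $m_0,\dots,m_{k+1}$. The only $0$-*block* is $m_0$. For $j\le k$, a $(j+1)$-*block* is a word
$$c_0\,b_0\ \cdots\ c_{r-1}\,b_{r-1}\ m_{j+1}\qquad(r\ge1),$$
whose *children* $c_i$ are $j$-blocks. Its *digits* $b_i$ are bits if $j<k$, and tiles if $j=k$. We say that $b_i$ is *attached* to $c_i$, and call $(k+1)$-blocks *rows*.

The $0$-block is *correct* and has value $0$. A $(j+1)$-block is correct if its children are correct and have the values $0,\dots,t_j-1$, in this order. If $j<k$, its value is then $\sum_i b_i2^i$.

A block is designated by the position of its final marker. A *segment* is a maximal factor without $\#$. All conditions in quotation marks below are regular, with automata of elementary size.

**Lemma 6.2.** *One can construct in elementary time challenges with the following meanings, in any word whose segments are blocks or sequences of rows.*

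- *For $j\le k+1$ and a $j$-block $x$, $\mathrm{Bad}_j(x)$ holds iff $x$ is not correct.*
- *For $j\le k$ and correct $j$-blocks $x,y$, $\mathrm{Eq}_j(x,y)$ holds iff their values are equal.*
- *For the same $j,x,y$, $\mathrm{Jump}_j(x,y)$ holds iff the value of $y$ is not one more than that of $x$.*

*Proof.* Take $\mathrm{Bad}_0$ false, and $\mathrm{Eq}_0$ and $\mathrm{Jump}_0$ true. In the inductive step, $\exists x'\in x$ abbreviates quantification over the children of $x$, which is a regular condition.

Let $\mathrm{Eq}_{j+1}(x,y)$ be
$${\triangleright}\Big(\text{“the last segment is not a $j$-block”}\ \vee\ \exists w.\big(\text{“$w$ designates the last segment”}\wedge(\mathrm{Bad}_j(w)\vee E)\big)\Big),$$
where $E$ is
$$\exists x'\in x.\ \exists y'\in y.\ \text{“the digits attached to $x'$ and $y'$ agree”}\wedge\mathrm{Eq}_j(x',w)\wedge\mathrm{Eq}_j(y',w).$$
If the appended word is not a correct $j$-block, the body is true. If it is the correct block of value $i$, the body says that the $i$th digits of $x$ and $y$ agree. So $\mathrm{Eq}_{j+1}$ has the stated meaning.

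Let the *carry* at a child $x'$ be $1$ if all digits attached to its earlier siblings are $1$, and $0$ otherwise. Let $\mathrm{Jump}_{j+1}(x,y)$ be the disjunction of “all digits of $x$ are $1$” and
$$\exists x'\in x.\ \exists y'\in y.\ \mathrm{Eq}_j(x',y')\wedge\text{“the digit at $y'$ is not the digit at $x'$ plus its carry, modulo 2”}.$$
This says that binary increment overflows or is wrong at some digit.

Let $\mathrm{Bad}_{j+1}(x)$ be the disjunction of

- $\exists x'\in x.\ \mathrm{Bad}_j(x')$;
- “the first child of $x$ has a digit $1$, or its last child has a digit $0$”;
- $\exists x'\in x.\ \exists x''\in x.\ \text{“$x''$ is the child after $x'$”}\wedge\mathrm{Jump}_j(x',x'')$.

If some child is incorrect, the first disjunct holds. Otherwise it fails, and the other two say exactly that the values of the children are not $0,\dots,t_j-1$.

Each level uses boundedly many copies of challenges of the previous level. So there are $2^{O(k)}$ connectives in all. ∎

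*Proof of Theorem 2.4.* Let $\chi_0$ be $\triangleright$ applied to the disjunction of

- “the segment is not a non-empty sequence of rows satisfying the horizontal and border constraints”;
- $\exists x.\ \text{“$x$ is a row”}\wedge\mathrm{Bad}_{k+1}(x)$;
- $\exists y\,\exists y'.\ \text{“$y,y'$ are children of consecutive rows, with vertically incompatible tiles”}\wedge\mathrm{Eq}_k(y,y')$.

By Lemma 6.2, a word falsifies this disjunction iff it lists the rows of a tiled rectangle of width $t_k$. So $\chi_0$ is true iff there is no such rectangle. TOWER is closed under complement. Hence Proposition 6.1 and (2.1) give TOWER-hardness for sequential processes.

The upper bound, and the sufficiency of finitary internal tests, follow from Proposition 5.5. For sequential processes, Lemma 3.5 then shows that finitary internal tests distinguish as much as all tests do. So $\sim$, $\sim_{\mathrm{fin}}$ and $\sim_{\mathrm{int}}$ coincide on them. ∎

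## 7. Conclusion and future work

The extensional collapse of the sheaf model for π has no effective presentation, even on two-agent finite-control processes. For internal mobility, the finite-control part of the collapse is decidable, at a necessarily non-elementary cost.

Our results also apply to another notion of success, proposed in [9, Section 7.4], under which $\heartsuit$ must remain reachable even after earlier occurrences of $\heartsuit$. That paper asks whether the resulting equivalence is strictly finer than fair testing. Let $\Omega=\heartsuit.\Omega$.

- On processes without $\heartsuit$, the two equivalences coincide. Replacing each summand $\heartsuit.R$ of a test by $\heartsuit.\Omega$ turns a fair test into a test of the new kind. Replacing it by $\heartsuit.0+\tau.R$ does the converse.
- If processes may contain $\heartsuit$, the two are incomparable. Only fair testing identifies $\heartsuit.0$ with $\Omega$, and only the new equivalence identifies $\heartsuit.0$ with $0$.

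One case between our two theorems remains open: a single agent that may send old names. Lemma 3.5 does not cover it, and the construction of Section 4 needs a second agent to compare names. It would also be interesting to know whether the types of Section 5.2 yield decision procedures for game models of higher-order programs, since justification pointers behave like internal names.
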